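\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\newcommand{\proof}{\noindent {\bf Proof.} }
\newcommand{\qed}{\quad $\Box$\medskip}
\newcommand{\bdd}{\partial}
\newcommand{\Int}{{\rm Int}\,}

\begin{document}

\title{Persistently laminar branched surfaces\\ from twisted bands}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Wu's theorem that every Montesinos knot of
length at least 3 has a persistently laminar branched surface, except
possibly for the knots $K(1/q_1,\,1/q_2,\,1/q_3,\,-1)$ with $q_i>0$ and
$q_1$ even, and their mirror images. The knot bounds a plumbing of
twisted bands. We add a torus around the knot and one disk for each
band, and orient the branches of the resulting complex. A single band
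with at least three half twists is enough to produce two meridional
cusps.
\end{abstract}

\section{Introduction}

A closed orientable 3-manifold that contains an essential lamination is
irreducible and has infinite fundamental group [GO]. By a theorem of Li
[Li, Theorem 1], every laminar branched surface in such a manifold fully
carries an essential lamination. One branched surface can therefore
control all the surgeries on a knot $K\subset S^3$ at once. A branched
surface in the complement of $K$ is called {\it persistently laminar\/}
if it is laminar in the surgered manifold $K(r)$ for every slope $r$
other than the meridian.

Delman [De1, De2] found persistent laminations for non-torus 2-bridge
knots and for most Montesinos knots, by arranging two meridional cusps
around the knot. Wu sharpened the result for Montesinos knots to the
following statement [Wu2, Theorem 6.6], which we prove here.

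\bigskip
\noindent {\bf Theorem 5.2} {\em Suppose a Montesinos knot $K$ is not
2-bridge, and neither $K$ nor its mirror image has the form
$K(1/q_1,\,1/q_2,\,1/q_3,\,-1)$ with all $q_i$ positive and $q_1$ even.
Then the complement of $K$ contains a persistently laminar branched
surface.}
\bigskip

Wu's proof assembles channel and half channel surfaces along paths in
the Hatcher--Thurston diagram, and finds suitable paths by a case
analysis. For four or more tangles it appeals to the closed essential
surfaces of [Wu1]. We use one construction for all the knots. It applies
to the plumbings of Definition 3.2, which need not be orientable.

\bigskip
\noindent {\bf Theorem 4.3} {\em Let $K$ be a knot bounding a standard
plumbing of two or more bands, each with at least two half twists. If
some band has at least three half twists, then $K$ has a transversely
oriented persistently laminar branched surface.}
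\bigskip

The closest earlier result is due to Santoro [Sa]. He proved that an
arborescent knot is persistently foliar if its tree has more than one
vertex, all weights have absolute value at least 2, and one has absolute
value at least 3. These are the numerical hypotheses of Theorem 4.3, and
with the arithmetic of Section 5 his theorem reaches the same Montesinos
knots. What we offer is thus a simpler proof, not a new class of knots.
Santoro adds a circle around each twist region, builds a branched
surface in the exterior of the resulting link, and fills the circles
using Li's theorem on slopes realized by boundary train tracks. We build
a closed branched surface directly in $S^3$, so there is no auxiliary
link and there are no slopes to realize. Besides standard facts about
tangles and Montesinos knots, the only theorem we use is Alexander's,
that a sphere in $S^3$ bounds balls.

Several ingredients are borrowed. Complexes made from a boundary torus,
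a spanning surface and disks in its complement come from the work of
Delman and Roberts; see [DR1, DR2]. In [DR2] they treat minimal genus
Seifert surfaces having a plumbed band with $2m\geq4$ half twists. They
have also announced that every Montesinos knot without L-space surgeries
is persistently foliar (see the introduction of [DR2]). Decomposing a
plumbing along disks is Gabai's method [Ga]. Specifying a branched
surface by orienting its branches is standard [BP, Du]. Our way of
excluding sink disks and closed surfaces adapts the proof of
[Wu2, Lemma 3.7]. We do not reprove the separate result
[Wu2, Theorem 6.7] on genuine branched surfaces.

The sections go as follows. Section 2 recalls how orientations
determine a smoothing. Section 3 describes the complex, and Section 4
orients it and proves Theorem 4.3. Section 5 deduces Theorem 5.2 from a
continued fraction expansion.

Throughout, $S^3$ is oriented, bands are unknotted, and $X^+$ denotes the
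positive side of an oriented surface $X$.

\section{Oriented complexes and branched surfaces}

We use the terminology of [GO] and [Li]. The exterior $E(\Sigma)$ of a
branched surface $\Sigma$ is the complement of an open fibered
neighborhood. Its boundary consists of vertical annuli, the {\it cusps},
and a horizontal part. The closures of the components of $\Sigma$ minus
its branch locus are its {\it branches}. Along an edge of the branch
locus two sheets enclose a cusp and merge into a third. The edge is a
{\it source edge\/} for the first two sheets and a {\it sink edge\/} for
the third.

\begin{defn} A closed branched surface $\Sigma$ in a closed orientable
3-manifold is {\em laminar\/} if the following hold.

(1) $E(\Sigma)$ is irreducible and contains no monogon, and its
horizontal boundary is incompressible and has no sphere component.

(2) There is no sink disk, that is, no disk branch without a source edge.

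(3) There is no trivial bubble, that is, no $D^2\times I$ component of
$E(\Sigma)$ whose open horizontal boundary projects injectively to
$\Sigma$.

(4) $\Sigma$ carries no torus that bounds a solid torus.
\end{defn}

A {\it simple complex\/} in $S^3$ is a 2-complex that looks locally like
a plane, like three sheets meeting along an edge, or like the cone on the
1-skeleton of a tetrahedron. Suppose that each of its branches is
oriented, and so has a positive and a negative side.

\begin{defn} Two sheets along an edge are {\em coherent\/} if they induce
opposite orientations on the edge. Equivalently, their sides facing the
wedge between them have the same sign.
\end{defn}

Of the three pairs of sheets along an edge, either none or exactly two
are coherent.

\begin{lemma} If there is a coherent pair of sheets along every edge,
then the complex can be smoothed to a transversely oriented branched
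surface, with the cusp along each edge lying between the incoherent pair.
In particular, when two sheets are coherent, the edge is a source edge
for one of them and also for the remaining sheet.
\end{lemma}

\proof The smoothing along each edge is prescribed, so we need only
examine a vertex. There are four local regions there, and any two are
separated by one sheet. Draw an arrow across each sheet from its negative
to its positive side. The three arrows around an edge form a directed
cycle exactly when no two of its sheets are coherent. So there is no
directed triangle, and the arrows order the four regions linearly.

The four regions at a vertex of the standard model of a branched surface
are also linearly ordered, from bottom to top. Every permutation of the
regions is induced by a symmetry of the tetrahedron, so we can identify
our vertex with that model, respecting the orders. Around each edge the
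cusp then lies in the middle one of the three regions. This is the region
that faces one positive and one negative side. \qed

\section{Plumbing complexes}

We begin with one band $A$ having $n\geq2$ half twists. Take an unknotted
solid torus $S^1\times\{z\in\mathbb C:|z|\leq2\}$ in $S^3$ such that
$S^1\times\{2\}$ bounds a disk in the complementary solid torus. Up to
mirror image,
$$A=\{(\theta,\,t\,e^{in\theta/2}) : -1\leq t\leq1\}.$$
Extend that disk by the straight segments from $(\theta,2)$ to
$(\theta,\,\cos(n\theta/2)\,e^{in\theta/2})$. The result is a disk $D$
with $D\cap A=\bdd D$. Its boundary is the curve $t=\cos(n\theta/2)$,
which zigzags once around $A$ and touches $\bdd A$ at the $n$ points
$\theta=2\pi j/n$. The sign of $\sin(n\theta/2)$ tells on which side of
$A$ the disk lies, so $D$ changes sides exactly at these points.

Remove the interior of a thin regular neighborhood $V$ of $\bdd A$, and
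keep the names $A$ and $D$ for what remains. Now $\bdd D$ is a cycle of
arcs
$$\alpha_0,\ \tau_1,\ \alpha_1,\ \tau_2,\ \dots,\ \alpha_{n-1},\ \tau_n
\qquad(\alpha_n=\alpha_0),$$
where $\alpha_j$ crosses $A$ and $\tau_j\subset\bdd V$ lies near the
point $\theta=2\pi j/n$. Let $\rho_j$ be the short arc of $\bdd A$ joining
the ends of $\tau_j$. The $\alpha_j$ cut $A$ into quadrilateral
{\it pieces\/} $\Delta_1,\dots,\Delta_n$, where $\Delta_j$ has consecutive
edges $\alpha_{j-1},\rho_j,\alpha_j$ and a fourth edge on $\bdd V$. (In
the usual diagram of the $(2,n)$ torus link, the pieces are the bigons,
$D$ is an $n$-gon, and the $\alpha_j$ are the vertical arcs at the
crossings.)

\begin{lemma} (1) Along $\alpha_{j-1}$ and $\alpha_j$, the disk $D$ lies
on opposite sides of $\Delta_j$.

(2) The curve $\mu_j=\tau_j\cup\rho_j$ is a meridian of $V$.

(3) Orient $D$ and $\Delta_j$. They are coherent along $\alpha_{j-1}$ if
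and only if they are coherent along $\alpha_j$. In that case the
orientations they induce on $\tau_j$ and $\rho_j$ fit together to orient
$\mu_j$.
\end{lemma}

\proof We observed (1) above. By (1), $\tau_j$ leaves $\bdd A$ on one
side and returns on the other. So $\mu_j$ is an essential simple closed
curve in a short segment of the tube $\bdd V$, which gives (2). Part (3)
holds because $\alpha_{j-1}\tau_j\alpha_j\subset\bdd D$ and
$\alpha_{j-1}\rho_j\alpha_j\subset\bdd\Delta_j$ traverse $\alpha_{j-1}$
and $\alpha_j$ in the same directions. \qed

We call $\alpha_0$ the {\it chord\/} of $A$. It separates $\Delta_n$ from
$\Delta_1$. The other pieces $\Delta_2,\dots,\Delta_{n-1}$ are
{\it inner}, so there is an inner piece exactly when $n\geq3$.

A {\it square\/} is the part of the original band lying over a closed
subinterval of $0<\theta<2\pi/n$. The chord runs lengthwise through each
square, with $D$ on one side. The other side of the square is {\it free}.

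\begin{defn} Let $\Gamma$ be a finite tree with at least two vertices.
For each vertex $v$ take a band $A_v$ with $n_v\geq2$ half twists of
either handedness, and its disk $D_v$. A {\em standard plumbing\/} $F$
along $\Gamma$ is built by adding the bands one at a time. To add a
neighbor $w$ of $v$, choose a square of $A_v$ disjoint from those already
used, and a thin ball on its free side. Place $A_w\cup D_w$ in this ball
so that it meets the boundary of the ball only in a square of $A_w$, and
the two squares coincide after a quarter turn.
\end{defn}

The disks $D_v$ have disjoint interiors and meet $F$ only in their
boundaries. If $v$ and $w$ are adjacent, their chords cross once, and
there $D_v$ and $D_w$ lie on opposite sides of $F$. The disks have no
other intersections.

Assume that $K=\bdd F$ is a knot. Let $V$ be a thin regular neighborhood
of $K$, put $T=\bdd V$, and remove $\Int V$ from $F$ and the $D_v$ as
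before. We write $\Delta_{v,j}$, $\mu_{v,j}$, etc.\ for the objects
belonging to $A_v$. The {\it plumbing complex\/} is the simple complex
$$C=T\cup F\cup\bigcup_v D_v .$$
Its branches are the disks $D_v$ and the following.

{\it Branches in $T$.} The disjoint meridians $\mu_{v,j}$ cut $T$ into
annuli. Each annulus is crossed by one arc of $\bdd F$, which we call a
{\it long edge}. Cut along its long edge, the annulus is a branch.

{\it Branches in $F$.} Cut $F$ along all the arcs $\alpha_{v,j}$ other
than the chords. We obtain the inner pieces, which are branches, and one
more component $P$. It is made of the rectangles
$\Delta_{v,n_v}\cup\Delta_{v,1}$, glued along squares in the pattern of a
tree, so $P$ is a disk. The chords cut $P$ into the remaining branches.

\begin{lemma} (1) Every branch in $F$ has a long edge.

(2) $C$ cuts $S^3$ into $V$ and a ball $W$.
\end{lemma}

\proof (1) For an inner piece, take its fourth edge. The rectangle of $v$
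is cut lengthwise by its own chord and crosswise by the disjoint chords
of its neighbors. Each resulting cell reaches $\bdd F$ at a corner of a
plumbing square, hence on a long edge. Every branch in $P$ contains such
a cell.

(2) The space $V\cup F$ is homotopy equivalent to a wedge of circles,
represented by the cores of the bands. Since $\bdd D_v$ is homotopic in
$V\cup F$ to the core of $A_v$, the space $V\cup C$ is contractible. Its
regular neighborhood is therefore bounded by a sphere, and Alexander's
theorem applies. \qed

\section{Branched surfaces for plumbings}

Suppose now that $n_u\geq3$ for some vertex $u$, and let $w$ be any other
vertex. We orient the branches of $C$ in three steps.

\medskip
{\sc Step 1.} Orient the disk $P$ and the disks $D_v$ arbitrarily. Call a
piece of $A_v$ {\it good\/} if it is coherent with $D_v$; by Lemma 3.1(3)
this can be tested along either of its $\alpha$-arcs. Orient every inner
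piece so that it is good. The pieces $\Delta_{v,1}$ and $\Delta_{v,n_v}$
take their orientations from $P$. They are coherent with each other along
the chord, so exactly one of them is good. Thus {\it in each band all
pieces but one are good}. The meridian of each good piece is oriented by
Lemma 3.1(3).

\medskip
{\sc Step 2.} Let $\mu$ be the meridian of an inner piece of $A_u$, and
$\mu'$ the meridian of a good piece of $A_w$. Reversing the orientation
of $D_u$, and with it those of the inner pieces of $A_u$, reverses $\mu$
and does not affect $\mu'$. So we may arrange that $\mu$ and $\mu'$ run
around $K$ in opposite directions. This is the only use of the hypothesis
$n_u\geq3$.

\medskip
{\sc Step 3.} The curves $\mu$ and $\mu'$ cut $T$ into two annuli. By
Step 2, each can be oriented so that its oriented boundary is
$-\mu-\mu'$. This orients the branches in $T$.

\begin{lemma} These orientations smooth $C$ to a transversely oriented
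branched surface $\Sigma$. The cusps on the region $V$ are the two
meridians $\mu$ and $\mu'$.
\end{lemma}

\proof We find a coherent pair along each edge and apply Lemma 2.3. Along
a chord, the two sheets in $P$ are coherent. Along any other arc
$\alpha_{v,j}$, at least one of the two adjacent pieces is good, hence
coherent with $D_v$. Along an edge in $T$ outside $\mu\cup\mu'$, the two
sheets in $T$ are coherent. Along $\mu$ and $\mu'$, Step 3 makes each
sheet in $T$ coherent with the third sheet, so the cusp lies between the
two sheets in $T$, that is, in $V$. \qed

\begin{lemma} The ball $W$ has exactly one cusp.
\end{lemma}

\proof The sphere $\bdd W$ is tiled by {\it faces}: the outer sides of
the branches in $T$, and both sides of all other branches. Each face has
a sign, and the cusps separate the positive faces from the negative ones.
Call two positive faces {\it joined\/} if they are connected by a chain
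of positive faces in which consecutive ones share an edge. We show that
all positive faces are joined. The same argument applies to the negative
faces, so the cusps cut the sphere into two regions, and there is only
one cusp.

If $\Delta$ is a good piece of $A_v$, then by Lemma 3.1(1) the disk $D_v$
lies on the positive side of $\Delta$ along one of its two $\alpha$-arcs.
By coherence,
$$\mbox{\it $D_v^+$ shares an edge with $\Delta^+$ for every good piece
$\Delta$ of $A_v$.}\eqno(*)$$
So the positive side of each inner piece is joined to some $D_v^+$, and
each $D_v^+$ is joined to a face in $P^+$. A positive face on $T$ meets
both sides of a branch in $F$ along its long edge, and one of these is
positive. It remains to join the faces in $P^+$ to one another. As $P$ is
connected, it suffices to consider two that are adjacent across the chord
of some band $A_v$.

If $D_v$ lies on the negative side of $P$ along this chord, the two faces
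share an edge. Suppose it lies on the positive side. Drop the subscript
$v$, and reverse the numbering of the pieces if necessary so that
$\Delta_1$ is the one that is not good. Along the chords crossing this
one, the disks lie on the negative side of $P$. Hence the faces that make
up $\Delta_1^+$ are joined to each other, and so are those that make up
$\Delta_n^+$.

Along $\alpha_1$ the disk $D$ is coherent with $\Delta_2$ but not with
$\Delta_1$, so $\Delta_1$ and $\Delta_2$ are coherent. By Lemma 3.1(1),
$D$ lies there on the negative side of $\Delta_1$. Therefore $\Delta_1^+$
and $\Delta_2^+$ share the edge $\alpha_1$. By $(*)$, both $\Delta_2^+$
and $\Delta_n^+$ are joined to $D^+$. Thus $\Delta_1^+$ is joined to
$\Delta_n^+$, as required. \qed

\begin{thm} Let $K$ be a knot bounding a standard plumbing of two or more
bands, each with at least two half twists. If some band has at least
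three half twists, then $K$ has a transversely oriented persistently
laminar branched surface.
\end{thm}

\proof Let $r$ be a non-meridional slope, and perform the surgery in the
interior of $V$, turning it into a solid torus $V(r)$. We check the four
conditions of Definition 2.1 for $\Sigma\subset K(r)$.

(1) The exterior of $\Sigma$ consists of $W$ and $V(r)$, which are
irreducible. By Lemma 4.2 the horizontal boundary of $W$ is two disks. By
Lemma 4.1 that of $V(r)$ is two annuli whose cores are meridians of $K$.
These cores are homotopically nontrivial in $V(r)$ because $r$ is not the
meridian, so the annuli are incompressible. There is no monogon, because
the sign changes at every cusp, so that a closed curve crosses the cusps
an even number of times.

(2) Along a long edge the two sheets in $T$ are coherent, and they belong
to the same branch. By Lemma 2.3 the edge is a source edge for that
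branch and for the adjacent branch in $F$. Every branch in $T$ or $F$ has
a long edge, by Lemma 3.3(1). Along a chord the two sheets in $F$ are
coherent, so $D_v$ has a source edge too.

(3) Only $W$ could be a trivial bubble. It is not, since both sides of
each $D_v$ lie on $\bdd W$.

(4) A closed surface carried by $\Sigma$ gives the branches nonnegative
weights, and along each edge the weight of the sink sheet is the sum of
the other two. At a long edge this reads $t=t+f$, where $t$ and $f$ are
the weights in $T$ and $F$. So all branches in $F$ have weight $0$. The
equation along its chord then gives each $D_v$ weight $0$. Consecutive
branches in $T$ now have equal weights, except that across $\mu$ and
$\mu'$ their weights add up to $0$. So all weights vanish, and $\Sigma$
carries no closed surface at all. \qed

The same checks apply in the knot exterior itself, with $V(r)$ replaced
by a collar of the boundary torus.

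\section{Montesinos knots}

Let $K(r_1,\dots,r_k,n)$ be the closure of the sum of the rational
tangles of slopes $r_i=p_i/q_i$ and $n$ half twists. We recall some
standard facts [BZ, Chapter 12]. Integers may be transferred between the
$r_i$ and $n$, so we may normalize to $0<r_i<1$. A knot of this form with
$k\leq2$ is 2-bridge. The $r_i$ may be permuted cyclically, and negating
all the entries gives the mirror image. The determinant is
$|q_1\cdots q_k\,(n+\sum r_i)|$, and for a knot it is odd.

Every rational number greater than $1$ has an expansion
$$[a_1,\dots,a_m]=a_1-1/(a_2-1/(\cdots-1/a_m))$$
with all $a_j\geq2$, obtained by repeatedly rounding up. The next lemma
is the familiar description of a Montesinos knot by a star-shaped tree;
compare [HT, Ga].

\begin{lemma} Suppose $0<r_i<1$ and $n+k\geq2$. Write
$1/(1-r_i)=[a_{i1},\dots,a_{im_i}]$ with all $a_{ij}\geq2$. Then
$K(r_1,\dots,r_k,n)$ bounds a standard plumbing along a star with $k$
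legs. The central band has $n+k$ half twists, and the bands of the $i$-th
leg, read outward, have $a_{i1},\dots,a_{im_i}$ half twists.
\end{lemma}

\proof Give all bands the same handedness, so that the edges of a
horizontal strip with $a$ half twists form the tangle $a$. The edges of a
square form the tangle $0$. Plumbing a second surface onto the square
replaces this tangle by a quarter turn of another, namely the boundary of
the second surface with the edges of its own square removed. A quarter
turn changes a slope $x$ to $-1/x$.

Working inward from its tip, we see that the $i$-th leg replaces a $0$
tangle of the central band by the tangle
$-1/[a_{i1},\dots,a_{im_i}]=r_i-1$. The side on which a band is plumbed
does not matter, since rational tangles are invariant under half turns
about the three coordinate axes. With the legs attached in order, the
boundary is $K(r_1-1,\dots,r_k-1,\,n+k)=K(r_1,\dots,r_k,n)$. \qed

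\begin{thm} Suppose a Montesinos knot $K$ is not 2-bridge, and neither
$K$ nor its mirror image has the form $K(1/q_1,\,1/q_2,\,1/q_3,\,-1)$
with all $q_i$ positive and $q_1$ even. Then the complement of $K$
contains a persistently laminar branched surface.
\end{thm}

\proof Write $K=K(r_1,\dots,r_k,n)$ with $0<r_i<1$ and $k\geq3$. Its
mirror image is $K(1-r_1,\dots,1-r_k,\,-n-k)$. The central twisting
numbers that Lemma 5.1 assigns to these two knots are $n+k$ and $-n$,
whose sum is $k$. The theorem is unaffected by reflection, so we may
assume $n+k\geq k/2$, and hence $n+k\geq2$.

By Lemma 5.1 and Theorem 4.3 we are done unless every band has exactly
two half twists. In that case $n+k=2$, so $k\leq4$. Also
$1/(1-r_i)=[2,\dots,2]=q_i/(q_i-1)$, so $r_i=1/q_i$.

If $k=3$ then $K=K(1/q_1,\,1/q_2,\,1/q_3,\,-1)$. Its determinant
$|q_1q_2+q_2q_3+q_3q_1-q_1q_2q_3|$ is odd, so some $q_i$ is even. After a
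cyclic permutation, this is the excluded case.

If $k=4$ then $n=-2$, so Lemma 5.1 applies to the mirror image as well.
There the $i$-th leg is a single band with $q_i$ half twists. The $q_i$
are not all $2$, for then the determinant would be $0$. So Theorem 4.3
applies to the mirror image. \qed

\begin{example} {\rm The pretzel knot $K(1/3,\,1/3,\,-1/4)$ of
[Wu2, Example 6.8] is $K(1/3,\,1/3,\,3/4,\,-1)$. Its star has center $2$
and legs $[2,2]$, $[2,2]$ and $[4]$. The last band serves as $A_u$.}
\end{example}

\begin{remark} {\rm The hypothesis $n_u\geq3$ cannot be dropped from
Theorem 4.3. For the $(-2,3,7)$ pretzel knot $K(1/2,\,1/3,\,1/7,\,-1)$
every band has two half twists. This knot has lens space surgeries [FS],
so it has no persistently laminar branched surface.}
\end{remark}

\begin{thebibliography}{Wu2}

\bibitem[BP]{BP} R. Benedetti and C. Petronio, {\it Branched standard
spines of 3-manifolds}, Lecture Notes in Math.\ 1653, Springer, 1997.

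\bibitem[BZ]{BZ} G. Burde and H. Zieschang, {\it Knots}, de Gruyter
Studies in Math.\ 5, de Gruyter, 1985.

\bibitem[De1]{De1} C. Delman, {\it Essential laminations and Dehn surgery
on 2-bridge knots}, Topology Appl.\ 63 (1995), 201--221.

\bibitem[De2]{De2} C. Delman, {\it Constructing essential laminations and
taut foliations which survive all Dehn surgeries}, preprint.

\bibitem[DR1]{DR1} C. Delman and R. Roberts, {\it Alternating knots
satisfy strong property P}, Comment.\ Math.\ Helv.\ 74 (1999), 376--397.

\bibitem[DR2]{DR2} C. Delman and R. Roberts, {\it Taut foliations from
double-diamond replacements}, arXiv:1907.01899.

\bibitem[Du]{Du} N. Dunfield, {\it Floer homology, group orderability,
and taut foliations of hyperbolic 3-manifolds}, Geom.\ Topol.\ 24 (2020),
2075--2125.

\bibitem[FS]{FS} R. Fintushel and R. Stern, {\it Constructing lens spaces
by surgery on knots}, Math.\ Z. 175 (1980), 33--51.

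\bibitem[Ga]{Ga} D. Gabai, {\it Genera of the arborescent links}, Mem.\
Amer.\ Math.\ Soc.\ 59 (1986), no.\ 339.

\bibitem[GO]{GO} D. Gabai and U. Oertel, {\it Essential laminations in
3-manifolds}, Ann.\ of Math.\ 130 (1989), 41--73.

\bibitem[HT]{HT} A. Hatcher and W. Thurston, {\it Incompressible surfaces
in 2-bridge knot complements}, Invent.\ Math.\ 79 (1985), 225--246.

\bibitem[Li]{Li} T. Li, {\it Laminar branched surfaces in 3-manifolds},
Geom.\ Topol.\ 6 (2002), 153--194.

\bibitem[Sa]{Sa} D. Santoro, {\it Taut foliations from knot diagrams},
arXiv:2402.01225.

\bibitem[Wu1]{Wu1} Y.-Q. Wu, {\it Dehn surgery on arborescent knots},
J. Differential Geom.\ 43 (1996), 171--197.

\bibitem[Wu2]{Wu2} Y.-Q. Wu, {\it Persistently laminar branched
surfaces}, arXiv:1008.2680.

\end{thebibliography}

\end{document}
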